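\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\title{Birational invariants constant on the projective spaces are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} I prove that any dominant sheaf of abelian groups which is
constant on $\PP^{d+2}$ is {\sl stable} on all varieties of dimension at most
$d$, and that the number $d+2$ is optimal for $d\ge1$. For closed differential
forms, the maximal stable quotient is the quotient by the forms that extend to
an ambient affine space.
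\end{abstract}
\maketitle

In \cite{R}, M.~Rovinsky considers two conditions on a birational invariant,
or more precisely on a {\sl dominant sheaf}: to be {\sl stable}, i.e., to have
the same sections over $X$ and over $X\times\A^1$, and to be constant on the
projective spaces. The first implies the second, and the converse is left open
there. The main result, \cite[Corollary 2.8]{R}, compares the two conditions
for closed differential forms. It says that a closed rational form on
$U\times\A^1$ becomes, on some dominating variety $Y$, the sum of a form coming
from $U$ and of several closed forms coming from some $\A^N$. No bound on $Y$
or on $N$ is given. The other case treated in loc.\,cit.\ is that of generic
0-cycles on a curve, \cite[Proposition 2.10]{R}. I am not aware of later
progress on this comparison.

Here the converse is proved for {\sl all} sheaves of abelian groups, in a sharp
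form. By Theorem \ref{main}, constancy on the single space $\PP^{d+2}$ forces
stability in dimension $\le d$. In the language of representations this holds
over any ground field. Proposition \ref{sharp} shows that, for each $d\ge1$,
constancy on $\PP^{d+1}$ is not enough. In particular, the two adjoint functors
studied in \cite{R} are equal (Corollary \ref{adjoint}).

In \S\ref{alt} the hypothesis is weakened further, in characteristic zero.
Theorem \ref{border} describes what happens in the borderline dimension:
$\PGL_{n+1}(k)$ acts trivially on the sections over $\PP^n$ if and only if
connected linear groups act trivially on the sections over all $n$-folds. By
Corollary \ref{summary}, a sheaf is stable as soon as it is
finite-dimensional on the projective spaces, or its generic stalk omits one
irreducible representation of one compact group. The first criterion extends
\cite[Lemma 1.2]{R} in the case of vector spaces; the second reverses an
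implication of \cite[\S2.5]{R}.

For closed forms one can say more. Theorem \ref{extend} dispenses with the
cover $Y$: for any embedding $X\subseteq\A^N$, the cohomology of the generic
point of $X$ modulo the cohomology of the local ring of $\A^N$ at that point is
a stable birational invariant. Corollary \ref{forms} gives the optimal value
$N=\dim U+1$ in the statement quoted above. It also shows that the value $N=q$
for $q$-forms is equivalent to a conjecture of \cite{R}, which is not proved
here.

\section{Dominant sheaves and the projective spaces} \label{sheaves}
{\bf Notations.} In this section $k$ is an arbitrary field. Let $F|k$ be an
algebraically closed extension of countably infinite transcendence degree. For
a subfield $L$ of $F|k$, denote by $\overline L$ its algebraic closure in $F$,
and by $G_{F|L}$ the group of automorphisms of $F$ over $L$. Set $G=G_{F|k}$.
A {\sl function field} is a subfield of $F$ finitely generated over $k$; its
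{\sl dimension} is its transcendence degree over $k$. It is {\sl rational} if
it is purely transcendental over $k$.

A $G$-module $W$ is {\sl smooth} if it is the union of the groups
$W(L):=W^{G_{F|L}}$ over all function fields $L$. For an integral variety $X$
we write $W(X)=W(k(X))$, with $k(X)$ embedded into $F$. In characteristic
zero, this identifies the smooth $G$-modules with the dominant sheaves of
abelian groups, \cite[Lemma 1.1]{JR}.

Any $k$-embedding $\sigma:L\to F$ of a function field extends to an element of
$G$, so $\sigma w$ is well defined for $w\in W(L)$. In particular, let
$t\notin\overline L$ and $w\in W(L(t))$. For $x\in F\smallsetminus\overline L$,
denote by $w(x)$ the image of $w$ under the $L$-embedding $t\mapsto x$. Then
$w\in W(L)$ if and only if $w(x)$ does not depend on $x$.

{\it Definition.} A smooth $G$-module $W$ is {\sl stable in dimension} $\le d$
if $W(L(t))=W(L)$ for all function fields $L$ of dimension $\le d$ and all
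$t\notin\overline L$. It is {\sl stable} if this holds for all $d$. It is
{\sl constant on} $\PP^n$ if $W(\PP^n)=W^G$.

Denote by $W_n$ the subgroup of $W$ generated by the elements $gv-v$, where
$g\in G$ and $v\in W(K)$ for a rational function field $K$ of dimension
$\le n$. It is a $G$-submodule, and it is zero precisely when $W$ is constant
on $\PP^n$.

\subsection{Polynomial maps}
For a map $\phi$ between abelian groups, set
$\Delta_h\phi(x)=\phi(x+h)-\phi(x)$. The map $\phi$ is {\sl polynomial} if
there is $r$ such that $\Delta_{h_1}\cdots\Delta_{h_r}\phi=0$ for all
$h_1,\dots,h_r$. For $J\subseteq\{1,\dots,r\}$ we write
$h_J=\sum_{j\in J}h_j$.

The first lemma is the classical elimination trick for linear functional
equations, familiar from the Darmois--Skitovich theorem; cf.\ \cite{Baker}.

\begin{lemma} \label{elim} Let $a_1,\dots,a_m$ be distinct elements of a field
$P$, and $\phi_1,\dots,\phi_m$ be maps from $P$ to an abelian group. Set
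$v(x,y)=\sum_i\phi_i(x+a_iy)$. Given $h_2,\dots,h_m\in P$, set
$e_j=\frac{h_j}{a_1-a_j}(-a_j,1)\in P^2$. Then
$$(\Delta_{e_2}\cdots\Delta_{e_m}v)(x,y)=
(\Delta_{h_2}\cdots\Delta_{h_m}\phi_1)(x+a_1y).$$ \end{lemma}
{\it Proof.} The translation by $e_j$ preserves $x+a_jy$ and adds $h_j$ to
$x+a_1y$. \qed

\begin{lemma} \label{inversion} Let $P$ be an infinite field, $A$ be an abelian
group, and $p,q:P\to A$ be polynomial maps with $p(c)=q(1/c)$ for all $c\neq0$.
Then $p$ is constant on $P^\times$. \end{lemma}
{\it Proof.} For $b\in P^\times$, the maps $p(bc)-p(c)$ and $q(c/b)-q(c)$
satisfy the same hypotheses and vanish at $c=0$. So it suffices to show that
$p=0$ when $p(0)=q(0)=0$.

The group ring $R={\mathbb Z}[P^\times]$ acts on the maps $P^\times\to A$ by
$([b]f)(c)=f(bc)$. Set $[b]'=[1/b]$ for $b\ne0$, and $[0]=[0]'=0$. For all
$b\in P$ and $c\in P^\times$ one has $([b]p)(c)=p(bc)$ and
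$([b]'p)(c)=q(b/c)$. Therefore, for $r$ large and all
$x,h_1,\dots,h_r\in P$, the elements
$$\sum_J(-1)^{|J|}[x+h_J]\qquad\text{and}\qquad\sum_J(-1)^{|J|}[x+h_J]'$$
annihilate $p$.

Suppose that $p\neq0$. Then its annihilator lies in a maximal ideal
${\mathfrak m}$ of $R$. The maps $\chi(b)=[b]$ and $\chi'(b)=[b]'$ from $P$ to
the field $R/{\mathfrak m}$ are polynomial. A product of polynomial maps is
polynomial, by the identity
$\Delta_h(fg)=f\Delta_hg+g\Delta_hf+\Delta_hf\,\Delta_hg$ and induction on the
degrees. Hence $\delta=1-\chi\chi'$ is polynomial. But $\delta$ is the
characteristic function of $\{0\}$. As $P$ is infinite, for any $s$ there are
$h_1,\dots,h_s$ with $h_J\ne0$ for all $J\neq\emptyset$, and then
$\Delta_{h_1}\cdots\Delta_{h_s}\delta(0)=\pm1$. This is a contradiction. \qed

\subsection{The comparison theorem}
\begin{theorem} \label{main} Let $W$ be a smooth $G$-module, $L$ be a function
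field of dimension $\le d$, and $w\in W(L(t))$ with $t\notin\overline L$. Then
$$w(x)-w(x')\in W_{d+2}\qquad
\text{for all }x,x'\in F\smallsetminus\overline L.$$
In particular, if $W$ is constant on $\PP^{d+2}$ then it is stable in dimension
$\le d$. \end{theorem}
{\it Proof.} Denote by $\phi(x)$ the class of $w(x)$ in $A=W/W_{d+2}$. We have
to show that $\phi$ is constant. Choose a rational subfield $K\subseteq L$ with
$L|K$ finite. Replacing $L$ by the separable closure of $K$ in $L$ changes
neither $G_{F|L}$ nor $G_{F|L(t)}$. So we may assume that $L=K(a)$ is separable
over $K$. Let $a=a_1,\dots,a_m$ be the conjugates of $a$.

{\it Step 1: a trace in two variables.} For $z\notin\overline L$, let $w_i(z)$
be the image of $w$ under the $K$-embedding $a\mapsto a_i$, $t\mapsto z$. For
$x,y$ algebraically independent over $K$, set
$$v(x,y)=\sum_{i=1}^mw_i(x+a_iy).$$
Any $g\in G_{F|K}$ permutes the $a_i$, so $g\,v(x,y)=v(gx,gy)$. Thus $v(x,y)$
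belongs to $W(K(x,y))$, and $K(x,y)$ is rational of dimension $\le d+2$. The
group $G_{F|K}$ is transitive on the algebraically independent pairs. Hence the
class of $v(x,y)$ in $A$ does not depend on $(x,y)$.

If $m=1$, this is what we need. Let $r:=m-1\ge1$. I claim that, for
$z,h_1,\dots,h_r\in F$,
\begin{equation} \label{cube}
\sum_{J\subseteq\{1,\dots,r\}}(-1)^{|J|}\phi(z+h_J)=0\qquad
\text{if $z+h_J\notin\overline L$ for all $J$.}\end{equation}
Indeed, let $\phi_i:F\to A$ be the class of $w_i$, extended by zero on
$\overline L$. Choose $y$ transcendental over $L(z,h_1,\dots,h_r)$, and set
$x=z-a_1y$. Apply Lemma \ref{elim} at the point $(x,y)$, with increments
$h_1,\dots,h_r$. Each point $(x',y')$ occurring on the left-hand side satisfies
$$x'+a_1y'=z+h_J\notin\overline L\quad\text{for some $J$},\qquad
y'-y\in\overline L(h_1,\dots,h_r).$$
So $x',y'$ are algebraically independent over $K$. The left-hand side is
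therefore an iterated difference of a constant, and (\ref{cube}) follows.

{\it Step 2: extension across zero.} Choose $u\notin\overline{L(t)}$ and set
$P=L(u)$. For any $s\notin\overline P$, the map $c\mapsto\phi(cs)$ on
$P^\times$ extends to a polynomial map on $P$. To see this, take
$h_1,\dots,h_r$ algebraically independent over $P(s)$. For $J\neq\emptyset$ the
coset $Ps+h_J$ does not meet $\overline L$, so $c\mapsto\phi(cs+h_J)$ is
polynomial on $P$ by (\ref{cube}). Again by (\ref{cube}), for $c\ne0$ one has
$$\phi(cs)=-\sum_{J\neq\emptyset}(-1)^{|J|}\phi(cs+h_J).$$

{\it Step 3: inversion.} Apply Step 2 to $w$ with $s=t$, and to the element
$w(1/t)$ of $W(L(t))$ with $s=1/t$. We get polynomial maps $p,q:P\to A$ with
$p(c)=\phi(ct)$ and $q(c)=\phi(t/c)$ for $c\ne0$. By Lemma \ref{inversion},
$\phi(ut)=\phi(t)$. Applying $G_{F|L}$, we get $\phi(x)=\phi(x')$ for every pair
$x,x'$ algebraically independent over $L$. Any two elements of
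$F\smallsetminus\overline L$ are independent of a common third one, so $\phi$
is constant. \qed

\vspace{4mm}

Let $W$ be a smooth representation over a field of characteristic zero. As in
\cite{R}, denote by ${\mathcal I}W$ its maximal stable quotient, and by
${\mathcal I}_SW$ its maximal quotient constant on all projective spaces.

\begin{cor} \label{adjoint} A smooth $G$-module is stable if and only if it is
constant on all projective spaces. For any smooth representation $W$ over a
field of characteristic zero,
${\mathcal I}W={\mathcal I}_SW=W/\bigcup_nW_n$. \end{cor}
{\it Proof.} The first assertion follows from Theorem \ref{main}, and it gives
${\mathcal I}={\mathcal I}_S$. All $W_n$ map to zero in ${\mathcal I}_SW$. It
remains to check that $W/\bigcup_nW_n$ is constant on the projective spaces.

Let $x_1,x_2,\dots$ be a transcendence base of $F|k$, and
$K_n=k(x_1,\dots,x_n)$. The group $H=G_{F|k(x_1,x_2,\dots)}$ has finite orbits
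on $W$. By averaging, a section of $W/\bigcup_nW_n$ over some $K_j$ lifts to
$v\in W^H$. For $n$ large, $v$ is fixed by $G_{F|\overline{K_n}}$. Any element
of $G_{F|K_n}$ agrees on $\overline{K_n}$ with an element of $H$. Thus
$v\in W(K_n)$, and its class is fixed by $G$. \qed

\subsection{Optimality}
\begin{proposition} \label{sharp} For each $d\ge1$ there is a smooth
$\Q$-representation of $G$ which vanishes on $\PP^{d+1}$ but is not stable in
dimension $\le d$. \end{proposition}
{\it Proof.} Fix an elliptic curve $C$ over $k$. Set
$$W=\bigoplus_{F'}C(F')/C(\overline k),$$
where $F'$ runs over the algebraically closed subfields of $F|k$ of
transcendence degree $d+1$. The summands are uniquely divisible. The class of a
point of $C(F')$ is fixed by $G_{F|L}$ for any function field $L$ with
$\overline L=F'$ over which the point is defined. So $W$ is a smooth
$\Q$-representation.

Let $L$ be a function field. If $F'\not\subseteq\overline L$, then the
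$G_{F|L}$-orbit of $F'$ is infinite, since the union of its members contains
$F\smallsetminus\overline L$. Hence $W(L)=0$ if $L$ has dimension $\le d$. If
$L$ has dimension $d+1$, then $W(L)$ consists of the Galois invariants in
$C(\overline L)/C(\overline k)$. Summing over the conjugates, we see that a
positive multiple of an invariant class is represented by a point over a purely
inseparable extension of $L$. If $L$ is rational then such a point is constant,
because any rational map from an affine space to $C$ is constant. So
$W(\PP^{d+1})=0$.

For $U=C\times\A^{d-1}$ we get $W(U)=0$, whereas the projection to $C$ is a
non-zero element of $W(U\times\A^1)$. \qed

\vspace{4mm}

{\it Remark.} Commutativity cannot be dropped from Theorem \ref{main}. The free
group on the set of generic $F$-points of $C\times\A^1$ is a smooth $G$-group.
It has only trivial sections over the projective spaces and over $C$, but not
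over $C\times\A^1$.

\section{Alternative descriptions of stability} \label{alt}
From now on $k$ is algebraically closed of characteristic zero. In this section
$W$ is a smooth representation of $G$ over a field $E$ of characteristic zero.

\subsection{The borderline dimension}
\begin{theorem} \label{border} For any $n\ge1$ the following conditions are
equivalent:
\begin{enumerate}
\item $\PGL_{n+1}(k)$ acts trivially on $W(\PP^n)$;
\item $W(\A^n)$ is annihilated by a non-zero element $\nu$ of the group algebra
of the group of translations in the last coordinate;
\item $\PGL_2(L)={\rm Aut}(L(t)|L)$ acts trivially on $W(L(t))$ for any
function field $L$ of dimension $<n$;
\item for any action of a connected linear algebraic group $H$ on an
irreducible variety $X$ of dimension $\le n$, the group $H(k)$ acts trivially
on $W(X)$.
\end{enumerate}
They imply that $W$ is stable in dimension $\le n-2$. \end{theorem}
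{\it Proof.} The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

(3)$\Rightarrow$(4). The group $H(k)$ is generated by one-dimensional connected
subgroups, so let $H$ be ${\mathbb G}_a$ or ${\mathbb G}_m$, acting
non-trivially on $X$. Set $L=k(X)^H$. By the cross-section theorem for connected
solvable groups, \cite[Theorem 10]{Ros}, the generic orbit has an $L$-point.
Thus $k(X)=L(t)$, and $H(k)$ acts through $\PGL_2(L)$.

(2)$\Rightarrow$(3). Fix an element of $\PGL_2(L)$. Enlarging $L$, we may assume
that this element lies in ${\rm PSL}_2(L)$, and that $L=K(a)$ is Galois over a
rational field $K$ of dimension $n-1$. Let $\sigma_1={\rm id},\dots,\sigma_m$ be
the elements of the Galois group, acting on $L(t)$ and fixing $t$. Set
$a_i=\sigma_ia$ and $V=W(L(t))$. For $b\in L$, denote by $\tau_b$ the
substitution $t\mapsto t+b$. These substitutions make $V$ a module over the
group algebra $E[L]$ of the additive group of $L$. This algebra is a domain,
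since $L$ is torsion-free.

For $w\in V$ and $j\ge0$, the element
$\sum_i\sigma_i\tau_a^jw=\sum_i\tau_{a_i}^j\sigma_iw$ belongs to $W(K(t))$, so
it is killed by $\nu$. Hence $\sum_i\Phi(\tau_{a_i})\nu\sigma_iw=0$ for any
polynomial $\Phi$ with coefficients in $E[L]$. Taking
$\Phi(T)=\prod_{i\ge2}(T-\tau_{a_i})$, we find that $V$ is annihilated by the
non-zero element
$$\nu\prod_{i\ge2}(\tau_a-\tau_{a_i})=\sum_lc_l\tau_{b_l}\qquad
(c_l\in E^\times,\ b_l\in L\text{ distinct}).$$
Conjugate it by dilations and multiply it by translations. This gives
$\sum_lc_l\tau_{x+b_ly}=0$ on $V$ for all $x\in L$ and $y\in L^\times$. Now apply
Lemma \ref{elim} to the maps $z\mapsto c_l\tau_z\in\End V$. For a prescribed
value of $x+b_1y$, we can choose $y$ so that all points involved have non-zero
second coordinate. It follows that $z\mapsto\tau_z$ is a polynomial map
$L\to\End V$.\footnote{Compare with the study of dilation-invariant ideals of
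$E[L]$ in \cite{BE,OPZ}.}

By Newton's interpolation formula on the subgroups $\frac1N{\mathbb Z}$, the
restriction of this map to $\Q$ is an ordinary polynomial with coefficients in
$\End V$. The substitution $t\mapsto c^2t$ is a product of $\tau_c$,
$\tau_{1/c}$, $\tau_c$ and three copies of $t\mapsto-1/t$, because
$$\begin{pmatrix}c&-1\\1&0\end{pmatrix}\begin{pmatrix}1/c&-1\\1&0\end{pmatrix}
\begin{pmatrix}c&-1\\1&0\end{pmatrix}=-\begin{pmatrix}c&0\\0&1/c\end{pmatrix}.$$
So there is an integer $r$, {\sl independent of} $w\in V$, such that
\begin{equation} \label{weights} w(c^2t)=\sum_{|j|\le r}c^jw_j(t)\qquad
\text{for all }c\in\Q^\times,\end{equation}
with some $w_j\in V$. Take $N>r$, and substitute $c^N$ for $c$ and $t^N$ for
$t$. Then
$$w\big((c^2t)^N\big)=\sum_{|j|\le r}c^{Nj}w_j(t^N).$$
By (\ref{weights}) for the element $w(t^N)$ of $V$, only the powers $c^i$ with
$|i|\le r$ can occur here. Therefore $w_j=0$ for $j\ne0$, and $t\mapsto4t$ acts
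trivially on $V$. As ${\rm PSL}_2(L)$ is simple, the whole of it acts
trivially. This proves (3).

Finally, let $L$ have dimension $\le n-2$, and let $w\in W(L(t))$. Choose
$s\notin\overline{L(t)}$. By (3) for the field $L(s)$, one has $w(t+s)=w(t)$.
As $t$ and $t+s$ are algebraically independent over $L$, we conclude that
$w\in W(L)$, as at the end of the proof of Theorem \ref{main}. \qed

\subsection{Independence of embeddings}
A non-stable representation satisfies an analogue of Dedekind's theorem on the
independence of characters. For two embeddings, the field-theoretic part of the
proof is close to \cite[Lemma 2.7]{repr}.

\begin{proposition} \label{dedekind} Suppose that $W$ is not stable. Let $M$ be
a subfield of $F|k$ of infinite transcendence degree, and
$\sigma_1,\dots,\sigma_r:M\to F$ be distinct $k$-embeddings. Then there are a
function field $K\subset M$ and $v\in W(K)$ such that
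$\sigma_1v,\dots,\sigma_rv$ are linearly independent. \end{proposition}
{\it Proof.} As $k$ is infinite, there is $a\in M$ with all $\sigma_ia$
distinct. Let $L$ be any function field containing the $\sigma_ia$. Consider
the $k$-vector space
$$T=\{(d\sigma_1f,\dots,d\sigma_rf)\mid f\in M\}\subseteq(\Omega^1_{F|L})^r.$$
It is preserved by the diagonal operator $(\sigma_1a,\dots,\sigma_ra)$. So its
$F$-span is the direct sum of the $F$-spans of the sets $d\sigma_i(M)$, and each
of these is infinite-dimensional. Hence some $F$-linear combination of elements
of $T$ has linearly independent components. This is a Zariski open condition on
the coefficients, so they can be chosen in $k$. Thus there is $f\in M$ with
$\sigma_1f,\dots,\sigma_rf$ algebraically independent over $L$.

By Theorem \ref{main}, $W$ is not constant on some $\PP^n$. Repeating the
construction $n$ times, we get $z=(z_1,\dots,z_n)\in M^n$ such that the $rn$
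elements $\sigma_iz_l$ are algebraically independent over $k$. Take
$v\in W(k(z))\smallsetminus W^G$, and write $v(z')$ for its image under
$z\mapsto z'$.

Suppose that there is a linear relation among the $\sigma_iv$, involving, say,
$\sigma_1v$. Then $v(\sigma_1z)$ is fixed by
$G_{F|k(\sigma_2z,\dots,\sigma_rz)}$. So $v(z')=v(z'')$ for some, and therefore
for all, pairs of tuples $z',z''$ whose $2n$ entries are algebraically
independent. This implies $v\in W^G$, a contradiction. \qed

\subsection{Summary of equivalences}
\begin{cor} \label{summary} The following properties of $W$ are equivalent:
\begin{enumerate}
\item $W$ is stable;
\item $W$ is constant on all projective spaces;
\item $W(\PP^n)/W^G$ is finite-dimensional for all $n$;
\item for some compact subgroup $H\subset G$, some smooth irreducible
representation of $H$ does not occur in $W$.
\end{enumerate} \end{cor}
{\it Proof.} The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear.
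Under (3), a non-zero polynomial $\Phi(\tau_1)$ in the unit translation kills
$W(\A^n)/W^G$. Then $(\tau_1-1)\Phi(\tau_1)$ kills $W(\A^n)$, and Theorem
\ref{border} gives (1).

The implication (1)$\Rightarrow$(4) is observed in \cite[\S2.5]{R}. For
instance, take $H=G_{F|k(x_1,x_2,\dots)}$ for a transcendence base
$x_1,x_2,\dots$, and the quadratic character attached to $\sqrt{x_1}$.

Conversely, suppose that $W$ is not stable. A smooth irreducible representation
$\rho$ of a compact subgroup $H$ factors through a finite group $Q=H/H'$, where
$H'=H\cap G_{F|L}$ for an $H$-invariant function field $L$. The group $Q$ acts
faithfully on $M=F^{H'}$, and $F$ is algebraic over $M$. By Proposition
\ref{dedekind}, $W$ contains the regular representation of $Q$, and hence
$\rho$. \qed

\vspace{4mm}

{\it Question.} A still weaker property is listed in \cite[\S2.5]{R}: the
annihilator of $W$ in the algebra of measures on $G$ is non-zero. Does it imply
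stability? Proposition \ref{dedekind} gives this for finite linear combinations
of left translates of the Haar measure of a compact subgroup. I do not know the
answer for arbitrary measures.

\section{Differential forms}
All forms are taken over $k$, and $q\ge1$. Denote by $Z^q$ the representation
of $G$ on the closed $q$-forms on $F$, so that $Z^q(L)$ is the space of closed
forms in $\Omega^q_{L|k}$. Set
$$M^q=d\Omega^{q-1}_{F|k}+Z^{q-1}\wedge d\log F^\times,\qquad V^q=Z^q/M^q,$$
where the wedge product of two subgroups means the additive span of the
products. By \cite[Proposition 3.3]{R} and the comment following it,
$V^q={\mathcal I}Z^q$, and $Z^q(L)\to V^q(L)$ is surjective for any function
field $L$.

We need \cite[Lemma 3.2]{R} with some control of the poles.

\begin{lemma} \label{fractions} Let $L$ be a function field,
$\Sigma\subset\overline L$ be a finite set, and
$B=\overline L[t,(t-\alpha)^{-1}:\alpha\in\Sigma]$. Any closed form
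$\theta\in\Omega^q_{B|k}$ can be written as
$$\theta=\eta_0+\sum_{\alpha\in\Sigma}\xi_\alpha\wedge d\log(t-\alpha)+d\beta$$
with $\eta_0\in Z^q(\overline L)$, $\xi_\alpha\in Z^{q-1}(\overline L)$ and
$\beta\in\Omega^{q-1}_{B|k}$. If $\theta$ is defined over $L(t)$ and $\Sigma$ is
Galois invariant, one can take $\eta_0\in Z^q(L)$. \end{lemma}
{\it Proof.} By partial fractions, there are $\beta$ and
$\xi_\alpha\in\Omega^{q-1}_{\overline L|k}$ such that the remainder $\eta_0$
does not involve $dt$, i.e.,
$\eta_0\in B\otimes_{\overline L}\Omega^q_{\overline L|k}$. The $dt$-component of
the equation $d\theta=0$ reads
$\partial\eta_0/\partial t=\pm\sum_\alpha d\xi_\alpha/(t-\alpha)$. A derivative
has no residues, so $d\xi_\alpha=0$ and $\eta_0\in\Omega^q_{\overline L|k}$. Then
$\eta_0$ is closed. The last assertion follows by averaging over the Galois
conjugates. \qed

\vspace{4mm}

For a finite extension $K(a)|K$, let $\mu(T)\in K[T]$ be the minimal polynomial
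of $a$, and set
$$\ell(T)=\frac{\mu(T)}{(T-a)\mu'(a)}\in K(a)[T].$$
This polynomial divides $\mu$. It equals $1$ at $a$, and $0$ at the other roots
of $\mu$.

\subsection{Extension to the ambient affine space}
\begin{theorem} \label{extend} Let $X\subseteq\A^N$ be an irreducible closed
subvariety, and ${\mathcal O}$ be the local ring of $\A^N$ at the generic point
of $X$. A closed rational $q$-form on $X$ is the restriction of a closed form in
$\Omega^q_{{\mathcal O}|k}$ if and only if it belongs to $M^q$. Consequently,
$${\rm coker}\big[H^q_{{\rm dR}/k}({\mathcal O})\to
H^q_{{\rm dR}/k}(k(X))\big]=V^q(X).$$
In particular, this cokernel is independent of the embedding, and it is a stable
birational invariant of $X$. \end{theorem}
{\it Proof.} Set $L=k(X)$, and let $x\in\A^N(L)$ be the generic point of $X$.

Let $\theta\in\Omega^q_{{\mathcal O}|k}$ be closed. Choose $x_0\in\A^N(k)$ at
which $\theta$ is regular. The pull-back of $\theta$ under
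$t\mapsto x_0+t(x-x_0)$ is a closed form over a ring $B$ as in Lemma
\ref{fractions}, with $0,1\notin\Sigma$. Its specializations at $t=1$ and $t=0$
are $\theta|_X$ and $0$. Subtracting them, we see that $\theta|_X$ differs from
$\sum_\alpha\xi_\alpha\wedge d\log\frac{\alpha-1}{\alpha}$ by an exact form. So
$\theta|_X\in M^q$.

Conversely, let $\eta\in Z^q(L)\cap M^q$, and write
$\eta=d\beta+\sum_j\xi_j\wedge d\log f_j$ over $F$ with $\xi_j$ closed. These
relations hold over a smooth finitely generated $\overline L$-subalgebra of $F$
in which the $f_j$ are invertible. Specializing at an $\overline L$-point, we may
assume that all terms are defined over a finite extension $L'$ of $L$. Now take
the trace to $L$ and divide by the degree. Exact forms on $L$ lift to exact forms
on ${\mathcal O}$. So it remains to treat
$$\eta=\Tr_{L'|L}(\xi\wedge d\log f),\qquad\xi\in Z^{q-1}(L'),\ f\in(L')^\times.$$

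There is nothing to prove if $X=\A^N$. Otherwise, choose linear coordinates
$u_1,\dots,u_n,T,\dots$ on $\A^N$ such that $u_1,\dots,u_n$ restrict to a
transcendence base of $L$, and $a=T|_X$ generates $L$ over
$K=k(u_1,\dots,u_n)$. Then $K[T]_{(\mu)}\subseteq{\mathcal O}$. Set
$$P=1+(f-1)\ell\in L'[T],\qquad
\theta=\sum_\sigma\sigma\xi\wedge d\log(\sigma P),$$
where $\sigma$ runs over the $K$-embeddings of $L'$ into $\overline K$. The form
$\theta$ is closed and Galois invariant, so it is defined over $K(T)$. The value
$(\sigma P)(a)$ is $\sigma f$ if $\sigma$ is the identity on $L$, and $1$
otherwise. Hence $\theta$ has no pole at $T=a$, so it is defined over
$K[T]_{(\mu)}$. Its restriction to $X$ is the sum of
$\sigma\xi\wedge d\log\sigma f$ over the $L$-embeddings $\sigma$, which is
$\eta$.

The formula for the cokernel follows from the surjectivity of
$Z^q(L)\to V^q(L)$. \qed

\vspace{4mm}

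{\it Example.} Let $U$ be a hypersurface in $\A^{d+1}$. By Lemma
\ref{fractions} and Theorem \ref{extend}, any closed rational form on
$U\times\A^1$ is the sum of a closed form coming from $U$ and of the restriction
of a {\sl single} closed rational form on $\A^{d+2}$. No cover of $U\times\A^1$
is needed.

\subsection{Forms coming from an affine space of given dimension}
We now return to dominant maps. Let $R^q_n$ be the sum of the spaces $Z^q(K)$
over the rational function fields $K$ of dimension $n$. Let $N_jZ^q$ be the sum
of the spaces $Z^q(L)$ over all function fields $L$ of dimension $j$; this is
the level filtration of \cite{R}.

\begin{proposition} \label{span} Let $1\le q\le n$. Then
\begin{enumerate}
\item $R^q_n=d\Omega^{q-1}_{F|k}+N_{n-1}Z^{q-1}\wedge d\log F^\times$;
\item for a function field $L$, a form $\xi\in Z^{q-1}(L)$ and
$t\notin\overline L$, one has $\xi\wedge d\log t\in R^q_n$ if and only if
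$\xi\in N_{n-1}Z^{q-1}$.
\end{enumerate} \end{proposition}
{\it Proof.} (1) The inclusion $\subseteq$ follows by applying Lemma
\ref{fractions} to one variable after another.

For the opposite inclusion, note first that an exact $q$-form is a sum of forms
$df_1\wedge\dots\wedge df_q$. Such a form is zero unless the $f_i$ are
algebraically independent, so it lies in $R^q_n$.

Next, let $\xi\in Z^{q-1}(L)$ with $L$ of dimension $n-1$, and let
$f\in F^\times$. Writing $f$ as a ratio if necessary, we may assume that
$f\notin\overline L$. Let $L=K(a)$ with $K$ rational. Let $a=a_1,\dots,a_m$ be the
conjugates of $a$ over $K$, and $\xi=\xi_1,\dots,\xi_m$ be the corresponding
conjugates of $\xi$. Set
$$\theta(T)=\sum_i\xi_i\wedge d\log(T-a_i)\in Z^q(K(T)),\qquad
P=\mu+1+(f-1)\ell.$$
The polynomial $P$ is monic of degree $m$, with $P(a_1)=f$ and $P(a_i)=1$ for
$i>1$. It has no root $y\in\overline L$: as $f\notin\overline L$, such a root
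would satisfy $\ell(y)=0$ and $\mu(y)=-1$, whereas $\ell$ divides $\mu$. So for
its roots $y_1,\dots,y_m\in\overline{L(f)}$ the forms $\theta(y_j)$ belong to
$R^q_n$, and
\begin{equation} \label{interp}
\sum_j\theta(y_j)=\sum_i\xi_i\wedge d\log P(a_i)=\xi\wedge d\log f.
\end{equation}

(2) The `if' part follows from (1). For the converse we use the residue
$\partial_v:H^q_{{\rm dR}/k}(M)\to H^{q-1}_{{\rm dR}/k}(\kappa(v))$ at a
divisorial valuation $v$ of a function field $M$. On the classes coming from a
subfield $K$, it vanishes if $v|_K$ is trivial. Otherwise it is the residue at
$v|_K$ times the ramification index. (These standard rules are R3c and R3a in
\cite{Rost}.)

Suppose that $\xi\wedge d\log t=\sum_i\eta_i$, where $\eta_i\in Z^q(K_i)$ and the
$K_i$ have dimension $n$. Let $M$ be the compositum of $L(t)$ and the $K_i$.
Choose a divisorial valuation $v$ of $M$, trivial on $L$, with $v(t)>0$. Embed
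$\kappa(v)$ into $F$ over $L$. Then
$\pm v(t)\xi=\sum_i\partial_v\eta_i$ in cohomology, and each $\partial_v\eta_i$
comes from a field of dimension $\le n-1$. The exact $(q-1)$-forms lie in
$N_{q-1}Z^{q-1}\subseteq N_{n-1}Z^{q-1}$. Hence $\xi\in N_{n-1}Z^{q-1}$. \qed

\begin{cor} \label{forms} Let $U$ be an irreducible variety of dimension $d$, and
$\eta$ be a closed rational $q$-form on $U\times\A^1$. For $N=d+1$ there are a
variety $Y$, dominant morphisms $\pi:Y\to U\times\A^1$ and
$\pi_1,\dots,\pi_m:Y\to\A^N$, and closed rational forms $\eta_0$ on $U$ and
$\eta_1,\dots,\eta_m$ on $\A^N$, such that
$$\pi^*\eta=({\rm pr}_U\circ\pi)^*\eta_0+\sum_{i=1}^m\pi_i^*\eta_i.$$
Moreover, one can take $\dim Y=d+1$. No smaller $N$ works for all closed forms
on $U\times\A^1$.

For a fixed $q$, such a decomposition with $N=q$ exists for all $U$ and $\eta$ if
and only if $N_{q-1}Z^{q-1}=Z^{q-1}$. \end{cor}
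{\it Proof.} We may assume that $q\le d+1$. Set $L=k(U)$ and decompose $\eta$ by
Lemma \ref{fractions}. The term $d\beta$ is a sum of forms
$df_1\wedge\dots\wedge df_q$ with $f_i\in\overline L(t)$. To each term
$\xi_\alpha\wedge d\log(t-\alpha)$ apply (\ref{interp}), over a finite extension
of $L$. Thus $\eta-\eta_0$ is a sum of closed forms on rational subfields of
$\overline{L(t)}$ of dimension $d+1$. Take for $Y$ a suitable model of the
compositum of these subfields and $L(t)$.

A non-zero form of degree $d+1$ on $U\times\A^1$ shows that $N\le d$ is
impossible.

If $N_{q-1}Z^{q-1}=Z^{q-1}$, then $\eta-\eta_0\in R^q_q$ by Proposition
\ref{span}(1). Conversely, let $\xi\in Z^{q-1}(L)$, and suppose that
$\xi\wedge d\log t\in\eta_0+R^q_q$ with $\eta_0\in Z^q(L)$. Substituting $t^2$ for
$t$ and subtracting, we get $\xi\wedge d\log t\in R^q_q$. By Proposition
\ref{span}(2), $\xi\in N_{q-1}Z^{q-1}$. \qed

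\vspace{4mm}

{\it Remark.} The equality $N_jZ^j=Z^j$ is \cite[Conjecture 3.8]{R}, and it is
verified there for $j\le1$. So $N=q$ works for $q\le2$. For larger $q$, Corollary
\ref{forms} only shows that the two problems are the same.

\end{document}
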